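\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bV}{\mathbb{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Binary Darboux transformation]{The continuous binary Darboux
transformation for the Korteweg--de Vries equation via the Parseval identity}
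\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L25, 37K15, 47B35}
\keywords{KdV equation, Darboux transformation, Parseval identity.}

\begin{abstract}
Rybkin's continuous binary Darboux transformation adds a signed measure to the
norming measure of a step-type KdV solution and keeps its reflection
coefficient. We give a short proof of his theorem. The scattering data are
characterized by a Parseval identity, and the transformation changes this
identity by the integral of an exact derivative. The proof needs no
Riemann--Hilbert problem, no determinants, and no prior knowledge of the case
of finitely many eigenvalues. One argument covers both adding and removing
spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the \emph{binary Darboux transformation} \cite{MS}, known in
spectral theory as the \emph{double commutation method}. It inserts finitely
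many eigenvalues into the spectrum of a Schr\"odinger operator, or deletes
them. For the \emph{Korteweg--de Vries equation} (KdV) this means placing
solitons on a given background or taking them off. The method originates with
Gelfand and Levitan \cite{GL}. Deift \cite{De} explained it by a commutation
formula, and Gesztesy and Teschl \cite{GT} treated general Sturm--Liouville
operators.

Building on \cite{R22}, Rybkin \cite{R23} replaced the finite set of
eigenvalues by a signed measure $\sigma$, and allowed \emph{step-type}
backgrounds, which decay at $+\infty$ but are almost arbitrary at $-\infty$.
His theorem says that an explicit transformation takes the scattering data
$\{R,\rho\}$ to $\{R,\rho+\sigma\}$; see \cite{R25} for its use in the theory
of soliton gases. The proof in \cite{R23}, the only one we know of, starts from
the theorem for finitely many eigenvalues. It then discretizes $\sigma$,
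differentiates determinants, passes to a trace norm limit, and appeals to a
Riemann--Hilbert problem whose jump matrix is a distribution.

We work with $\sigma$ itself. The main point is that a potential is step-type
with data $\{R,\rho\}$ if and only if its right Jost solution satisfies the
Parseval identity built from $R$ and $\rho$. This identity involves only
compactly supported test functions, so the new potential never has to be
examined near $-\infty$. Three short arguments remain: the Parseval identity
makes the Fredholm equation solvable, two differentiations give the new
Schr\"odinger equation, and one integration gives the new Parseval identity.
The definition of a step-type KdV solution also asks for short-range
approximants. We show separately that these always exist.

The tools have a long history. Combining a Parseval identity with a triangular
operator is the idea of Gelfand--Levitan \cite{GL} and Marchenko \cite{Ma}; for
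its operator form see Faddeev \cite{Fa}. The map $f\mapsto h$ in Proposition
\ref{data} is modeled on the transformation operator that Gesztesy and Teschl
\cite{GT} use for one eigenvalue. The algebra behind Proposition \ref{dress} is
familiar from matrix and operator Darboux transformations, see Sakhnovich
\cite{Sa} and Melnikov \cite{Me}. The scattering data of step-type potentials
and the associated Hankel operators were studied by Grudsky and Rybkin
\cite{GR}. Beyond textbook operator and Weyl theory we use only two classical
results, both stated in Section \ref{review}: the basic properties of Jost
solutions, and the inverse scattering transform in the Schwartz class.

Sections \ref{notation} and \ref{review} fix notation and definitions, and
Section \ref{main} states the theorem. Section \ref{parseval} characterizes the
scattering data. Section \ref{operator} solves the Fredholm equation, and
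Section \ref{darboux} carries out the transformation at a fixed time. Section
\ref{approx} constructs the short-range approximants. Section \ref{proof}
assembles the proof. Section \ref{example} shows by an example why the
definition of a step-type solution has to be read as we read it.

\section{Notation}\label{notation}

A prime denotes the derivative in the spatial variable, $W\{f,g\}=fg'-f'g$, and
$\R_+=(0,\infty)$. Potentials and elements of $L^2=L^2(\R)$ are real. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and
$L^2_c$ for its compactly supported elements. The relation $f\in L^p(+\infty)$
means that $f\in L^p(b,\infty)$ for every real $b$, and $q\in L^1_1(+\infty)$
means that $(1+|x|)q\in L^1(+\infty)$. A potential is \emph{short-range} if
$(1+|x|)q\in L^1(\R)$. Operators are set in blackboard bold, and $\|\cdot\|_2$
is the Hilbert--Schmidt norm. Weak* convergence is convergence against
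$C_c^\infty$ functions.

\section{Review of one-sided scattering}\label{review}

\subsection{Jost solutions}
The following facts are classical (\cite[Section 3.1]{Ma},
\cite[Section 2]{DT}). Let $q\in L^1_1(+\infty)$ and
$\eta(x)=\int_x^\infty|q|$, so that $\eta\in L^1(+\infty)$ and $x\eta(x)\to0$
as $x\to+\infty$. For $\im k\ge0$ the equation
\[
\bL_qu:=-u''+qu=k^2u
\]
has exactly one solution $\psi(x,k)=\ee^{\ii kx}m(x,k)$ with $m\to1$ as
$x\to+\infty$, the \emph{right Jost solution}. The convergence is uniform in
$k$. Both $\psi$ and $\psi'$ are jointly continuous, analytic for $\im k>0$,
and real for imaginary $k$. For $x\ge b$,
\begin{equation}\label{jost}
|m(x,k)|\le C_b,\qquad |m'(x,k)|\le C_b\,\eta(x).
\end{equation}
Moreover, $\psi(x,k)=\ee^{\ii kx}+\int_x^\infty B(x,z)\ee^{\ii kz}\dd z$, where
$B$ is real and continuous, and
\begin{equation}\label{B}
|B(x,z)|\le C_b\,\eta\Big(\frac{x+z}2\Big)\quad(z\ge x\ge b),\qquad
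B(x,x)=\frac12\int_x^\infty q .
\end{equation}

\subsection{Step-type potentials}
Let $D_q$ consist of those $f\in L^2_c$ for which $f,f'$ are absolutely
continuous and $\bL_qf\in L^2$. A potential $q\in L^1_1(+\infty)$ is
\emph{step-type} if $\bL_q$ is bounded below on $D_q$. In that case $\bL_q$ is
essentially self-adjoint on $D_q$, by the usual Povzner--Wienholtz argument: if
$\bL_q+c\ge1$ on $D_q$ and $u\in L^2$ solves $(\bL_q+c)u=0$, then
$\|\zeta u\|^2\le((\bL_q+c)\zeta u,\zeta u)=\|\zeta'u\|^2$ for all
$\zeta\in C_c^\infty$, so $u=0$. We keep the symbol $\bL_q$ for the closure.

For $k$ in the open first quadrant let $\varphi(x,k)$ be the solution that is
square integrable at $-\infty$ and satisfies $W\{\varphi,\psi\}=2\ii k$. As in
\cite{GR,R23}, the \emph{reflection coefficient} $R$ and the \emph{norming
measure} $\rho$ are defined by
\begin{align}
\varphi(x,k+\ii0)&=\overline{\psi(x,k)}+R(k)\psi(x,k)
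&&\text{for a.e. }k>0,\label{R}\\
\im\varphi(x,\ii s+0)\,\dd s&=\pi\psi(x,\ii s)\,\dd\rho(s)
&&\text{on }\R_+\text{ (weak* limit)}.\label{rho}
\end{align}
They form the \emph{scattering data} of $q$. We call a pair $S=\{R,\rho\}$
\emph{admissible} if $R$ is measurable on $\R_+$, $|R|\le1$, and $\rho$ is a
finite non-negative measure carried by some bounded interval $(0,\ell]$. The
scattering data exist and are admissible \cite{GR}; the proof of Proposition
\ref{char} recovers this along the way.

\subsection{Step-type KdV solutions}
For a function $\omega$ on $\R_+\cup\ii\R_+$ put
\[
\omega S=\{\omega(k)R(k),\ \omega(\ii s)\dd\rho(s)\},\qquad
S(t)=\ee^{8\ii k^3t}S=\{\ee^{8\ii k^3t}R,\ \ee^{8s^3t}\dd\rho\}.
\]
Call $S$ \emph{regular} if $R\in C_c^\infty(\R_+)$, $|R|<1$, and $\rho$ is a
finite sum of positive point masses in $\R_+$. The classical inverse scattering
transform (\cite{GGKM}, \cite[Chapters 3 and 4]{Ma}) gives the following: for
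every regular $S$, the equation $\partial_tq-6qq'+q'''=0$ has a solution, of
Schwartz class in $x$, such that $q(\cdot,t)$ has the scattering data $S(t)$
for all $t\ge0$.

\begin{definition}[Step-type KdV solution]\label{def}
A function $q(x,t)$ is a step-type KdV solution with scattering data $S$ if
\begin{enumerate}
\item for each $t\ge0$, $q(\cdot,t)$ is a step-type potential with scattering
data $S(t)$;
\item there are short-range KdV solutions $q_n(x,t)$, with scattering data
$S_n$ at $t=0$, such that $S_n\to S$ and, for each $t\ge0$,
$q_n(\cdot,t)\to q(\cdot,t)$, both in the weak* sense.
\end{enumerate}
\end{definition}

This is the definition of \cite{R23} with one point made explicit, namely that
the data of $q(\cdot,t)$ are $S(t)$. The proof in \cite{R23} uses this, both in
the jump conditions at time $t$ and in the normalization of the eigenfunctions
at time $t$. Section \ref{example} shows that the theorem is false if this point
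is left out.

\section{Main theorem}\label{main}

\begin{theorem}[Rybkin {\cite[Theorem 4.1]{R23}}]\label{thm}
Let $q(x,t)$ be a step-type KdV solution with scattering data $\{R,\rho\}$ and
right Jost solution $\psi(x,t;k)$. Let $\sigma$ be a finite signed measure with
compact support $\Sigma\subset[0,\infty)$ such that
\begin{equation}\label{conds}
\int\frac{\dd|\sigma|(s)}s<\infty,\qquad\rho+\sigma\ge0 .
\end{equation}
Put $\dd\sigma_t(s)=\ee^{8s^3t}\dd\sigma(s)$ and, for $\im k\ge0$,
\[
K(k/\ii,s;x,t)=\int_x^\infty\psi(z,t;k)\psi(z,t;\ii s)\,\dd z .
\]
Then for all $x\in\R$ and $t\ge0$ the equation
\begin{equation}\label{fred}
y(\alpha)+\int K(\alpha,s;x,t)\,y(s)\,\dd\sigma_t(s)=\psi(x,t;\ii\alpha),
\qquad\alpha\in\Sigma,
\end{equation}
has exactly one solution $y=y(\cdot\,;x,t)$ in $L^2(\dd|\sigma|)$. The function
\begin{equation}\label{newpsi}
\psi_\sigma(x,t;k)=\psi(x,t;k)-\int K(k/\ii,s;x,t)\,y(s;x,t)\,\dd\sigma_t(s)
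\end{equation}
is the right Jost solution for
\begin{equation}\label{newq}
\begin{split}
q_\sigma(x,t)=q(x,t)
&+2\Big[\int\psi_\sigma(x,t;\ii s)\psi(x,t;\ii s)\,\dd\sigma_t(s)\Big]^2\\
&+4\int\psi_\sigma(x,t;\ii s)\psi'(x,t;\ii s)\,\dd\sigma_t(s),
\end{split}
\end{equation}
and $q_\sigma$ is a step-type KdV solution with scattering data
$\{R,\rho+\sigma\}$. In addition, for each $t\ge0$:
\begin{enumerate}
\item $\psi_\sigma(x,t;\ii s)=y(s;x,t)$ for $s\in\Sigma$;
\item $q(\cdot,t)\in C^n$ if and only if $q_\sigma(\cdot,t)\in C^n$;
\item if $0\notin\Sigma$, then $q_\sigma-q$ is exponentially small as
$x\to+\infty$;
\item if $\sigma(\{\kappa_0\})>0$, then $-\kappa_0^2$ is an eigenvalue of
$\bL_{q_\sigma}$, and it is embedded in $\Spec\bL_q$ when
$\kappa_0\in\Supp\rho$;
\item $(\psi_\sigma)_{-\sigma}=\psi$ and $(q_\sigma)_{-\sigma}=q$.
\end{enumerate}
\end{theorem}

We add two comments on the statement.

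1. Smoothness in (2) is smoothness in $x$, as it is in the proof in \cite{R23}.

2. Concerning (4), we shall also see that $-\kappa_0^2$ is a non-isolated point
of the new spectrum exactly when $\kappa_0$ is a non-isolated point of
$\Supp(\rho+\sigma)$. The condition $\kappa_0\in\Supp\rho$ alone cannot
guarantee this, as the case $\rho=\sigma=\delta_{\kappa_0}$ shows.

\section{Parseval identity}\label{parseval}

Time plays no role until Section \ref{approx}. Let $S$ be admissible. For a
function $A$ on $\R_+\cup\ii\R_+$ that is real on $\ii\R_+$, set
\begin{equation}\label{norm}
\|A\|_S^2=\frac1\pi\int_0^\infty\big(|A(k)|^2+\re\,[R(k)A(k)^2]\big)\,\dd k
+\int A(\ii s)^2\,\dd\rho(s).
\end{equation}
Since $|R|\le1$, the integrands are non-negative quadratic forms in $A$. Thus
\eqref{norm} defines, modulo null functions, a real Hilbert space
$\mathfrak H_S$. Multiplication by $k^2$ is a self-adjoint operator
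$\Lambda\ge-\ell^2$ in $\mathfrak H_S$. The spectral measure $\nu_{S,A}$ of $A$
for $\Lambda$ is the image, under $k\mapsto k^2$, of the measure integrated in
\eqref{norm}.

\begin{proposition}[Characterization of scattering data]\label{char}
Let $q\in L^1_1(+\infty)$ and $\widehat f(k)=\int f(x)\psi(x,k)\,\dd x$.
\begin{enumerate}
\item[(a)] If $q$ is step-type with data $S$, then the spectral measure of
$f\in L^2_c$ for $\bL_q$ is $\nu_{S,\widehat f}$. In particular, if $\bE_-$ is
the spectral projection of $\bL_q$ onto $(-\infty,0)$, then
\begin{equation}\label{P}
\|f\|=\|\widehat f\|_S,\qquad
\|\bE_-f\|^2=\int\widehat f(\ii s)^2\,\dd\rho(s).
\end{equation}
\item[(b)] If $S$ is admissible and $\|f\|=\|\widehat f\|_S$ for all
$f\in L^2_c$, then $q$ is step-type with data $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $x_0$ so large that $\psi(x_0,k)\ne0$ for all $\im k\ge0$, and put
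$p=\psi/\psi(x_0,k)$. Let $u$ be the solution with $u(x_0)=0$, $u'(x_0)=1$. It
is entire in $\lambda=k^2$ and real for real $\lambda$. For $\im\lambda>0$ the
resolvent of $\bL_q$ has the symmetric kernel
$G(x,z)=\frac{\ii}{2k}\varphi(x)\psi(z)$, $x\le z$. The function
$g(\lambda)=G(x_0,x_0)$ is Herglotz, and its measure $\mu$ is locally finite
and vanishes below the spectrum. Comparing values at $x_0$ and Wronskians with
$p$, we get
\begin{equation}\label{G}
\frac{\ii}{2k}\psi(x_0)\varphi=u+gp,\qquad
G(x,z)=u(x)p(z)+g\,p(x)p(z)\quad(x\le z).
\end{equation}

Across $\lambda<0$ the functions $u,p,\psi$ are analytic, and they are real
there. Hence only $g$ contributes to Stieltjes inversion in \eqref{G}. The
first formula gives \eqref{rho} with
$\dd\rho(s)=\psi(x_0,\ii s)^{-2}\dd\mu(-s^2)$. By Stone's formula, the second
shows that the spectral measure of $f$ on $(-\infty,0)$ is
$(\int fp)^2\dd\mu=\widehat f(\ii s)^2\dd\rho(s)$.

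Next, $-1/g=m_++m_-$, where the Weyl functions $m_+=p'(x_0)$ and
$m_-=-\varphi'(x_0)/\varphi(x_0)$ have positive imaginary parts. The function
$m_+$ is continuous up to $k>0$, where $\im m_+=k/|\psi(x_0,k)|^2>0$. So
$|g|\le1/\im m_+$ stays bounded near each $\lambda>0$. By \eqref{G}, the
spectral measure of $f$ is absolutely continuous on $\R_+$, and $\varphi$ has
boundary values a.e. These have the form \eqref{R} because
$W\{\overline\psi,\psi\}=2\ii k$, and
$k(|R|^2-1)=\im(\overline\varphi\varphi')\le0$. Inserting \eqref{R} into $G$,
we obtain
\[
\frac1\pi\im\iint G(x,z)f(x)f(z)\,\dd x\,\dd z\;\dd\lambda
=\frac1\pi\big(|\widehat f|^2+\re\,[R\widehat f^{\,2}]\big)\,\dd k .
\]
Finally, $0$ is not an eigenvalue, since for $k=0$ the solutions $\psi$ and
$\psi\int_{x_0}^x\psi^{-2}$ behave like $1$ and $x$ at $+\infty$.

(b) The map $f\mapsto\widehat f$ extends to an isometry
$\bV:L^2\to\mathfrak H_S$. Integration by parts gives
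$\bV\bL_qf=\Lambda\bV f$ for $f\in D_q$. Therefore
$(\bL_qf,f)\ge-\ell^2\|f\|^2$ on $D_q$, and $q$ is step-type. Let
$S_1=\{R_1,\rho_1\}$ be its data. For $c>\ell^2$ the set $(\bL_q+c)D_q$ is
dense, so $\bV(\bL_q+c)^{-1}=(\Lambda+c)^{-1}\bV$. Hence $f$ and $\bV f$ have
the same spectral measure. By (a), for each $f\in L^2_c$,
\[
\re\,[(R-R_1)\widehat f^{\,2}]=0\ \text{ a.e.},\qquad
\widehat f(\ii s)^2\,\dd(\rho-\rho_1)(s)=0 .
\]
Let $f$ run through the indicators of intervals with rational endpoints. For
each $s>0$ one of them has $\widehat f(\ii s)\ne0$, so $\rho=\rho_1$. Shrinking
the intervals shows that, for a.e.\ $k$, $\re\,[(R-R_1)\psi(x,k)^2]=0$ for all
$x$. Since $\psi^2=\ee^{2\ii kx}+o(1)$ at $+\infty$, we get $R=R_1$.
\end{proof}

\begin{remark}\label{ext}
Each identity in \eqref{P} holds for an $L^2$ limit $f$ of functions
$f_n\in L^2_c$, with $\widehat f=\lim\widehat f_n$, provided the latter limit
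exists a.e.\ for the measures occurring in that identity. Indeed, Fatou's lemma
gives $\|\widehat f-\widehat f_n\|_S\le\|f-f_n\|$, and likewise for the
integral against $\rho$ alone.
\end{remark}

\section{An integral operator and its inverse}\label{operator}

In this section and the next, $q$ is a step-type potential with data
$\{R,\rho\}$, the measure $\sigma$ is as in Theorem \ref{thm}, and $t=0$ in
\eqref{fred}--\eqref{newq}. Note that $\sigma(\{0\})=0$. For functions of
$s\in\Sigma$ put $\langle f,g\rangle=\int fg\,\dd\sigma$. This form is bilinear
and symmetric, but need not be positive. Let $a(x)\in C(\Sigma)$ be the
function $s\mapsto\psi(x,\ii s)$. By \eqref{jost} and \eqref{conds},
\begin{equation}\label{abound}
|a(x)|\le C_b\,\ee^{-sx}\quad(x\ge b),\qquad
\int_b^\infty\!\!\int\ee^{-sx}\,\dd|\sigma|(s)\,\dd x<\infty .
\end{equation}
Consequently the integral of rank one operators
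\[
\bK(x)=\int_x^\infty a(z)\langle a(z),\cdot\,\rangle\,\dd z
\]
converges absolutely in operator norm, both on $C(\Sigma)$ and on
$L^2(\dd|\sigma|)$. On both spaces $\bK(x)$ is compact, is symmetric for
$\langle\cdot,\cdot\rangle$, and tends to $0$ as $x\to+\infty$. Equation
\eqref{fred} reads $(I+\bK(x))y=a(x)$.

\begin{proposition}[Solvability]\label{solv}
For every $x$, the operator $I+\bK(x)$ is invertible on $L^2(\dd|\sigma|)$ and
on $C(\Sigma)$.
\end{proposition}

\begin{proof}
Since $C(\Sigma)$ embeds in $L^2(\dd|\sigma|)$, by the Fredholm alternative it
suffices to prove injectivity on the latter space. Let $g+\bK(x)g=0$. Define
$h(z)=\langle a(z),g\rangle$ for $z>x$ and $h(z)=0$ for $z\le x$. Then
$h\in L^2$ by \eqref{abound}, and $\widehat h(\ii s)=(\bK(x)g)(s)=-g(s)$ for
$|\sigma|$-a.e.\ $s$. Using $-\sigma\le\rho$, and applying Remark \ref{ext} to
truncations of $h$, we find
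\[
\|h\|^2=\langle\bK(x)g,g\rangle=-\int\widehat h(\ii s)^2\dd\sigma
\le\int\widehat h(\ii s)^2\dd\rho=\|\bE_-h\|^2 .
\]
Thus $h=\bE_-h$. As $\bL_q$ is bounded below, every $\bL_q^nh$ lies in the
domain of $\bL_q$ and is therefore $C^1$. This function vanishes for $z<x$ and
equals $\langle a(z),(-s^2)^ng\rangle$ for $z>x$. Hence
\[
\langle a(x),s^{2n}g\rangle=\langle a'(x),s^{2n}g\rangle=0,\qquad n\ge0 .
\]
Polynomials in $s^2$ are dense in $C(\Sigma)$, so $a(x)g=a'(x)g=0$ holds
$|\sigma|$-a.e. Since $\psi$ and $\psi'$ never vanish together, $g=0$.
\end{proof}

Put $y(x)=(I+\bK(x))^{-1}a(x)\in C(\Sigma)$ and $\beta=\langle a,y\rangle$. As
$C(\Sigma)$-valued functions, $a$ and hence $y$ have two locally integrable
derivatives, because $a''=(q+s^2)a$. Also, $y$ is bounded on each half-line
$[b,\infty)$. From $\bK'=-a\langle a,\cdot\,\rangle$ and the symmetry of $\bK$
we get
\begin{equation}\label{der}
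\big((I+\bK)^{-1}\big)'=y\langle y,\cdot\,\rangle,\qquad
\beta'=\beta^2+2\langle a',y\rangle .
\end{equation}

\section{The transformation at a fixed time}\label{darboux}

For $\im k\ge0$ let $w(x)=\int_x^\infty\psi(z,k)a(z)\,\dd z$. By
\eqref{abound}, the integral converges in $L^1(\dd|\sigma|)$. Formula
\eqref{newpsi} says that $\psi_\sigma=\psi-\langle w,y\rangle$. For
$k=\ii\alpha$ with $\alpha\in\Sigma$, we have
$\langle w,g\rangle=(\bK g)(\alpha)$ for $g\in C(\Sigma)$. So \eqref{fred},
\eqref{newq} and \eqref{der} give
\begin{equation}\label{short}
\psi_\sigma(x,\ii\alpha)=y(x)(\alpha)\quad(\alpha\in\Sigma),\qquad
q_\sigma=q+2\beta' .
\end{equation}

\begin{proposition}[The new Jost solution]\label{dress}
The potential $q_\sigma$ belongs to $L^1_1(+\infty)$, and $\psi_\sigma$ is its
right Jost solution. For $x\ge1$,
\begin{equation}\label{decay}
x\,|q_\sigma(x)-q(x)|\le C\int(1+sx)\,\ee^{-sx}\,\dd|\sigma|(s).
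\end{equation}
\end{proposition}

\begin{proof}
Since $w'=-\psi a$, we have
\begin{align*}
\psi_\sigma'&=\psi'+\beta\psi-\langle w,y'\rangle,\\
\psi_\sigma''&=(q-k^2+\beta')\psi+\beta\psi'+\langle a,y'\rangle\psi
-\langle w,y''\rangle .
\end{align*}
For $s>0$ we also have $(k^2+s^2)w=\psi'a-\psi a'$, because both sides have the
same derivative and vanish at $+\infty$. Pairing with $y$ gives
$\beta\psi'=\langle a',y\rangle\psi+\langle w,(k^2+s^2)y\rangle$. Substitute
this and use $\beta'=\langle a',y\rangle+\langle a,y'\rangle$. The result is
\begin{equation}\label{resid}
\psi_\sigma''-(q_\sigma-k^2)\psi_\sigma=-\langle w,r\rangle,\qquad
r:=y''-(q_\sigma+s^2)y,
\end{equation}
at every Lebesgue point of $q$. For $k=\ii\alpha$, $\alpha\in\Sigma$, this
reads $r=-\bK r$. So $r=0$ by Proposition \ref{solv}, and \eqref{resid} becomes
$\bL_{q_\sigma}\psi_\sigma=k^2\psi_\sigma$ for every $k$. Since $y$ is bounded
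near $+\infty$,
\[
|\ee^{-\ii kx}(\psi_\sigma-\psi)|\le C\int\ee^{-sx}\,\frac{\dd|\sigma|(s)}s
\longrightarrow0,\qquad x\to+\infty,
\]
so $\psi_\sigma$ has the Jost asymptotics.

For $x\ge1$, \eqref{jost} gives $|\beta|\le C\int\ee^{-sx}\dd|\sigma|$ and
$x|a'|\le C(1+sx)\ee^{-sx}$. In particular $x|\beta|\le C\int\dd|\sigma|/s$.
As $q_\sigma-q=2\beta^2+4\langle a',y\rangle$, this proves \eqref{decay}. The
right side of \eqref{decay} has integral $2C\int\dd|\sigma|/s$ over $\R_+$, and
$q_\sigma-q$ is continuous on $\R$. Hence $q_\sigma\in L^1_1(+\infty)$.
\end{proof}

\begin{proposition}[The new scattering data]\label{data}
The potential $q_\sigma$ is step-type with scattering data $\{R,\rho+\sigma\}$.
\end{proposition}

\begin{proof}
Given $f\in L^2_c$, put
\[
v(x)=\int_{-\infty}^xf(z)y(z)\,\dd z\in C(\Sigma),\qquad
h=f-\langle a,v\rangle .
\]
The function $h$ vanishes near $-\infty$ and lies in $L^1\cap L^2$ by
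\eqref{abound}. By Fubini's theorem,
\[
\widehat h(k)=\int h\psi\,\dd x=\int f\,\big(\psi-\langle w,y\rangle\big)\,\dd x
=\int f(x)\psi_\sigma(x,k)\,\dd x .
\]
In particular $v(+\infty)(s)=\widehat h(\ii s)$ on $\Sigma$. Since $v'=fy$,
$(I+\bK)y=a$ and $\bK'=-a\langle a,\cdot\,\rangle$,
\[
\langle v,(I+\bK)v\rangle'=2f\langle a,v\rangle-\langle a,v\rangle^2=f^2-h^2 .
\]
Integrate over $\R$ and apply \eqref{P} to $h$, as Remark \ref{ext} permits:
\[
\|f\|^2=\|h\|^2+\int\widehat h(\ii s)^2\,\dd\sigma(s)
=\|\widehat h\|_{\{R,\rho+\sigma\}}^2 .
\]
The pair $\{R,\rho+\sigma\}$ is admissible, and $\widehat h$ is the transform
of $f$ with respect to $\psi_\sigma$. So Proposition \ref{char}(b) applies to
$q_\sigma$.
\end{proof}

\section{Approximation by short-range solutions}\label{approx}

This section does not involve $\sigma$. We show that the second condition of
Definition \ref{def} follows from the first, by using the continuity of
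Marchenko's formula in the data.

Let $S$ be admissible and write $\widetilde h(k)=\int h(x)\ee^{\ii kx}\dd x$.
Define a distribution $F_S$, and a Hankel operator $\bH_{S,b}$ on
$L^2(b,\infty)$ with kernel $F_S(x+z)$, by
\begin{align*}
F_S(u)&=\frac1\pi\re\int_0^\infty R(k)\ee^{\ii ku}\dd k
+\int\ee^{-su}\dd\rho(s),\\
(\bH_{S,b}h,g)&=\frac1\pi\re\int_0^\infty R\,\widetilde h\,\widetilde g\,\dd k
+\int\widetilde h(\ii s)\widetilde g(\ii s)\,\dd\rho(s).
\end{align*}
Whenever it makes sense, put
\[
P_S(x)=-F_S(2x)+\big((I+\bH_{S,x})^{-1}F_S(x+\cdot),\,F_S(x+\cdot)
\big)_{L^2(x,\infty)} .
\]

\begin{lemma}[Marchenko's formula]\label{march}
Let $q$ be step-type with data $S$. For every $b$, the operator $\bH_{S,b}$ is
Hilbert--Schmidt and $I+\bH_{S,b}\ge c_b>0$. Moreover $F_S\in L^2(+\infty)$ and
$q=-2P_S'$.
\end{lemma}

\begin{proof}
By \eqref{B}, the kernel $B(x,z)$, $z\ge x$, defines a Hilbert--Schmidt
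Volterra operator $\bB$ on $L^2(b,\infty)$. So $I+\bB$ is invertible, and
$(I+\bB)^{-1}-I$ is an operator of the same kind. If $h=(I+\bB^*)f$, then
$\widehat f=\widetilde h$. By Plancherel's theorem and Remark \ref{ext},
\eqref{P} becomes $\|f\|^2=\|h\|^2+(\bH_{S,b}h,h)$ for all
$f\in L^2(b,\infty)$. That is,
\[
I+\bH_{S,b}=(I+\bB)^{-1}(I+\bB^*)^{-1}.
\]
This proves the claims about $\bH_{S,b}$. It follows that $F_S$ is a function
with
\begin{equation}\label{HS}
\int_{2b}^\infty(u-2b)F_S(u)^2\,\dd u=\|\bH_{S,b}\|_2^2<\infty .
\end{equation}
Since $b$ is arbitrary, $F_S\in L^2(+\infty)$. The kernel of
$(I+\bB)(I+\bH_{S,b})-I=(I+\bB^*)^{-1}-I$ vanishes for $z>x$, so a.e.\ in that
region
\[
B(x,z)+F_S(x+z)+\int_x^\infty B(x,u)F_S(u+z)\,\dd u=0 .
\]
The first and last terms are continuous. Hence $F_S$ is continuous and the
equation holds for all $z\ge x$. Solving it for $B(x,\cdot)$ and then setting
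$z=x$ gives $B(x,x)=P_S(x)$. Now use \eqref{B}.
\end{proof}

\begin{proposition}[Existence of approximants]\label{auto}
Condition (1) of Definition \ref{def} implies condition (2).
\end{proposition}

\begin{proof}
\emph{Step 1: damping the data.} For $\varepsilon>0$ let
\[
\omega_\varepsilon(k)=\frac{k}{(k+\ii\varepsilon)(1-\ii\varepsilon k)} .
\]
This function is analytic and bounded by $(1+\varepsilon^2)^{-1}$ for
$\im k\ge0$, is positive on $\ii\R_+$, and tends to $1$ for $k\ne0$ as
$\varepsilon\to0$. So $\widetilde h\mapsto\omega_\varepsilon\widetilde h$
defines a contraction $\bM_\varepsilon$ on $L^2(b,\infty)$, and both
$\bM_\varepsilon$ and $\bM_\varepsilon^*$ tend to $I$ strongly. Fix $t$. Since
$\bH_{S(t),b}$ is Hilbert--Schmidt,
\[
\bH_{\omega_\varepsilon S(t),b}=\bH_{S(t),b}\bM_\varepsilon\to\bH_{S(t),b}
\quad\text{in }\|\cdot\|_2 .
\]
Applying the identity in \eqref{HS} to the difference, we see that
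$F_{\omega_\varepsilon S(t)}\to F_{S(t)}$ in $L^2(b,\infty)$ for every $b$. For
$x\ge b$ the operator $\bH_{S,x}$ is a compression of $\bH_{S,b}$, so the
convergence and the lower bound $c_b$ are uniform in $x\ge b$. Therefore, for
each $t\ge0$,
\begin{equation}\label{step1}
P_{\omega_\varepsilon S(t)}\to P_{S(t)}\quad\text{in }L^2_{\rm loc},\qquad
\varepsilon\to0 .
\end{equation}

\emph{Step 2: regularizing the damped data.} For $\theta<1$ let $X_\theta$ be
the set of admissible pairs $T=\{R,\rho\}$ such that $R$ is square integrable,
$|R|\le\theta$, $\rho$ is carried by $(0,\ell]$, and $\int\dd\rho/s<\infty$.
Convergence in $X_\theta$ means $L^2$ convergence of $R$ together with
convergence of $\dd\rho/s$ against $C[0,\ell]$. We have
$\omega_\varepsilon S\in X_\theta$ with $\theta=(1+\varepsilon^2)^{-1}$.
Regular pairs are dense in $X_\theta$: cut off and mollify $R$, and move the
mass of $\dd\rho/s$ in each cell of a fine partition to the right endpoint of
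the cell.

Let $T_n\to T$ in $X_\theta$. We claim that $F_{T_n}\to F_T$ in $L^2(\R_+)$ and
$\bH_{T_n,0}\to\bH_{T,0}$ strongly. For the terms containing $R$, this follows
from Plancherel's theorem and bounded convergence. For the terms containing
$\rho$, the squared $L^2$ and Hilbert--Schmidt norms of the differences are
\[
\iint\frac{\alpha s}{(\alpha+s)^j}\,\frac{\dd(\rho_n-\rho)(\alpha)}\alpha\,
\frac{\dd(\rho_n-\rho)(s)}s,\qquad j=1,2 .
\]
They tend to $0$, because the kernels are bounded and are continuous except
possibly at the origin, where the limit measure has no mass. Since
$I+\bH_{T,0}\ge1-\theta$ on $X_\theta$, it follows that
$Q(T)=((I+\bH_{T,0})^{-1}F_T,F_T)$ is continuous on $X_\theta$.

The pair $\ee^{2\ii kx}T(t)\in X_\theta$ is jointly continuous in $(T,x,t)$.
Its function $F$ is $F_{T(t)}(2x+\cdot)$, and
\[
P_{T(t)}(x)=-F_{T(t)}(2x)+Q\big(\ee^{2\ii kx}T(t)\big).
\]
By compactness, $T_n\to T$ therefore implies $P_{T_n(t)}\to P_{T(t)}$ in
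$L^2_{\rm loc}$, uniformly for $t$ in bounded sets.

\emph{Step 3: choosing the sequence.} By Step 2 there are regular pairs $S_n$
such that $S_n-\omega_{1/n}S\to0$ in the weak* sense and
\[
\|P_{S_n(t)}-P_{\omega_{1/n}S(t)}\|_{L^2(-n,n)}<1/n,\qquad0\le t\le n .
\]
Then $S_n\to S$ in the weak* sense. By \eqref{step1}, $P_{S_n(t)}\to P_{S(t)}$
in $L^2_{\rm loc}$ for every $t\ge0$. Let $q_n$ be the Schwartz KdV solution
with data $S_n$. By Lemma \ref{march},
$q_n(\cdot,t)=-2P_{S_n(t)}'\to-2P_{S(t)}'=q(\cdot,t)$ in the weak* sense.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Fix $t\ge0$. The potential $q(\cdot,t)$ has the data $S(t)$, and $\sigma_t$
satisfies \eqref{conds} relative to these data. So Sections \ref{operator} and
\ref{darboux} apply with $\sigma_t$ in place of $\sigma$. Proposition
\ref{solv} gives the unique solvability of \eqref{fred}. Proposition
\ref{dress} shows that $\psi_\sigma$ is the right Jost solution for $q_\sigma$.
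By Proposition \ref{data}, $q_\sigma(\cdot,t)$ is step-type with data
$\{\ee^{8\ii k^3t}R,\ \ee^{8s^3t}\dd(\rho+\sigma)\}$. As $t$ is arbitrary,
Proposition \ref{auto} shows that $q_\sigma$ is a step-type KdV solution with
data $\{R,\rho+\sigma\}$.

Property (1) is contained in \eqref{short}, and (3) follows from \eqref{decay}.

For (5), note that $-\sigma$ satisfies \eqref{conds} relative to $q_\sigma$.
For this second transformation the role of $a$ is played by $y$. By
\eqref{der}, the role of $I+\bK(x)$ is played by
\[
I-\int_x^\infty y(z)\langle y(z),\cdot\,\rangle\,\dd z=(I+\bK(x))^{-1}.
\]
The new Fredholm equation thus has the solution $(I+\bK)y=a$, and $\beta$ is
replaced by $-\langle y,a\rangle=-\beta$. By \eqref{short},
$(q_\sigma)_{-\sigma}=q$. Uniqueness of the Jost solution gives
$(\psi_\sigma)_{-\sigma}=\psi$.

For (2), if $q\in C^n$, then $a$, $y$ and $\beta$ are $C^{n+2}$, so
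$q_\sigma-q=2\beta'\in C^{n+1}$. The converse follows from (5).

For (4), Proposition \ref{char}(a) shows that $-\kappa^2<0$ is in the spectrum
of a step-type operator exactly when $\kappa$ is in the support of its norming
measure, and is an eigenvalue exactly when $\kappa$ is an atom of that measure.
Apply this to $q$ and to $q_\sigma$, noting that
$(\rho+\sigma)(\{\kappa_0\})\ge\sigma(\{\kappa_0\})>0$. This proves (4) and
comment 2 of Section \ref{main}. \qed

\section{An example}\label{example}

This section is not used in the proof. It shows that Theorem \ref{thm} fails if
condition (1) of Definition \ref{def} only requires $q(\cdot,t)$ to be
step-type, even when $S$ is the scattering data of $q(\cdot,0)$. The reason is
that weak* convergence does not detect very fast solitons.

For $n\ge2$ take $R_n=0$ and
$\rho_n=2\delta_1+\sum_{j=n}^{2n}2j\,\ee^{-8j^3-j^2}\delta_j$, so that
$\rho_n\to\rho=2\delta_1$ in total variation. The corresponding multisoliton
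solution is $q_n=-2(\log\tau_n)''$, where
\[
\tau_n=\sum_{J\subseteq\{1\}\cup\{n,\dots,2n\}}\ \prod_{j\in J}E_j
\prod_{\substack{i,j\in J\\ i<j}}\Big(\frac{j-i}{j+i}\Big)^2,
\]
$E_1=\ee^{8t-2x}$, and $E_j=\ee^{8j^3(t-1)-j^2-2jx}$ for $j\ge n$. For $t\le1$
we have $\tau_n\to1+E_1$, locally uniformly in $x$. For $t>1$, adding a missing
index $j\ge n$ to $J$ multiplies the term by at least
$\ee^{8n^3(t-1)-O(n^2)}$, while there are only $2^{n+2}$ terms. So the two
terms with $J\supseteq\{n,\dots,2n\}$ dominate. Their ratio is
\[
E_1\prod_{j=n}^{2n}\Big(\frac{j-1}{j+1}\Big)^2
=E_1\Big(\frac{n-1}{2(2n+1)}\Big)^2\longrightarrow\frac{E_1}{16}.
\]
Hence for each $t\ge0$, $q_n(\cdot,t)$ converges in the weak* sense to the
one-soliton potential $q=-2(\log(1+\gamma E_1))''$, where $\gamma=1$ for
$t\le1$ and $\gamma=1/16$ for $t>1$. Its norming measure is
$2\gamma\ee^{8t}\delta_1$, so
$\int\psi(z,t;\ii)^2\dd z=(2\gamma\ee^{8t})^{-1}$.

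Now take $\sigma=-\rho$ and $t>1$. Equation \eqref{fred} becomes
\[
\Big(1-2\ee^{8t}\int_x^\infty\psi(z,t;\ii)^2\,\dd z\Big)\,y=\psi(x,t;\ii)>0 .
\]
The bracket tends to $1$ at $+\infty$ and to $-15$ at $-\infty$. It therefore
vanishes at some $x$, and there the equation has no solution.

\begin{thebibliography}{99}
\bibitem{De} P. Deift, \emph{Applications of a commutation formula}, Duke Math.
J. 45 (1978), 267--310.

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line},
Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{Fa} L. D. Faddeev, \emph{The inverse problem in the quantum theory of
scattering}, J. Math. Phys. 4 (1963), 72--104.

\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal, and R. M. Miura,
\emph{Method for solving the Korteweg--de Vries equation}, Phys. Rev. Lett. 19
(1967), 1095--1097.

\bibitem{GL} I. M. Gelfand and B. M. Levitan, \emph{On the determination of a
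differential equation from its spectral function}, Amer. Math. Soc. Transl. (2)
1 (1955), 253--304.

\bibitem{GT} F. Gesztesy and G. Teschl, \emph{On the double commutation
method}, Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

\bibitem{GR} S. Grudsky and A. Rybkin, \emph{Soliton theory and Hankel
operators}, SIAM J. Math. Anal. 47 (2015), 2283--2323.

\bibitem{Ma} V. A. Marchenko, \emph{Sturm--Liouville operators and
applications}, revised ed., AMS Chelsea, Providence, RI, 2011.

\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux transformations and
solitons}, Springer, Berlin, 1991.

\bibitem{Me} A. Melnikov, \emph{Construction of a Sturm--Liouville vessel using
Gelfand--Levitan theory. On solution of the Korteweg--de Vries equation in the
first quadrant}, arXiv:1212.1730.

\bibitem{R22} A. Rybkin, \emph{The binary Darboux transformation revisited and
KdV solitons on arbitrary short-range backgrounds}, Stud. Appl. Math. 148
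(2022), 141--153.

\bibitem{R23} A. Rybkin, \emph{A continuous analog of the binary Darboux
transformation for the Korteweg--de Vries equation}, Stud. Appl. Math. 151
(2023); arXiv:2208.00572.

\bibitem{R25} A. Rybkin, \emph{Continuous binary Darboux transformation as an
abstract framework for KdV soliton gases}, arXiv:2512.12495.

\bibitem{Sa} A. L. Sakhnovich, \emph{On the GBDT version of the
B\"acklund--Darboux transformation and its applications to linear and nonlinear
equations and Weyl theory}, Math. Model. Nat. Phenom. 5 (2010), no. 4;
arXiv:0909.1537.
\end{thebibliography}
\end{document}
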